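\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Two-sided spectral estimates for Shubin operators]{Two-sided spectral estimates for anisotropic Shubin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the spectral inequality at energy $\lambda$ for $(-\Delta)^m+|x|^{2k}$, from an arbitrary measurable subset of $\rr^d$. Up to the critical size $\lambda^{\frac1{2k}+\frac1{2m}}$, its logarithm is bounded from above and from below by one geometric quantity, which is built from a pluripotential capacity. We deduce a necessary and sufficient condition for each of the spectral inequalities that J.~Martin obtained for weakly thick sets, including the critical one. We also prove a conjecture of Alphonse and Seelmann, show that their exponents are optimal, and exhibit sets of finite measure with the same rate as thick sets. New null-controllability results follow.
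\end{abstract}
\maketitle

\section{Introduction}

Let $k,m\geq1$ be integers. The anisotropic Shubin operator
$$H=(-\Delta_x)^m+|x|^{2k},\qquad x\in\rr^d,$$
with its maximal domain in $L^2(\rr^d)$, is positive, self-adjoint and has discrete spectrum. We write $\Pi_\lambda$ for its spectral projection associated with $(0,\lambda]$ and $\E_\lambda$ for the range of $\Pi_\lambda$. Given a measurable set $\omega\subset\rr^d$, let $C_\lambda(\omega)\in[1,+\infty]$ be the least constant for which the spectral inequality
$$\forall f\in\E_\lambda,\quad \|f\|_{L^2(\rr^d)}\leq C_\lambda(\omega)\|f\|_{L^2(\omega)}$$
holds. Our aim is to read the size of $\log C_\lambda(\omega)$ from the geometry of $\omega$. Throughout, we set
$$s^*=\frac1{2k}+\frac1{2m},\qquad \kappa=1+\frac km,\qquad \jx=(1+|x|^2)^{\frac12}.$$
Earlier estimates rest on density conditions such as the following one.

\begin{definition}[\cite{Martin}]
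Let $0\leq\delta\leq1$. A measurable set $\omega$ is $\delta$-weakly thick if, for some $R,\gamma>0$, it fills at least a proportion $\gamma$ of every ball $B(x,R\jx^\delta)$.
\end{definition}

The subject began with two special cases.
\begin{itemize}
\item For the harmonic oscillator ($k=m=1$), Beauchard, Jaming and Pravda-Starov \cite{BJP} treated open sets and the cases $\delta=0$ and $\delta=1$. Martin and Pravda-Starov \cite{MP} covered $0<\delta<1$, and Dicke, Seelmann and Veseli\'c \cite{DSV1} allowed the density to decay at infinity.
\item For $m=1$, Miller \cite{Miller} proved that $\log C_\lambda(\omega)=O(\lambda^{s^*})$ when $\omega$ is an open cone.
\end{itemize}
For general $k$ and $m$, the reference results are the next two theorems.

\begin{theorem}[Martin {\cite[Theorem 2.1]{Martin}}]\label{martin}
As $\lambda\to+\infty$,
\begin{itemize}
\item[$(i)$] $\log C_\lambda(\omega)=O\big(\lambda^{\frac\delta{2k}+\frac1{2m}}\big)$ if $\omega$ is $\delta$-weakly thick;
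\item[$(ii)$] $\log C_\lambda(\omega)=O(\lambda^{s^*}\log\lambda)$ if $|\omega|>0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Alphonse and Seelmann {\cite[Theorem 2.3]{AS}}]\label{as}
If each $x$ with $|x|<(2\lambda)^{\frac1{2k}}$ is the center of a ball of radius at most $L$ in which $\omega$ has relative measure at least $\gamma$, then, with $K=K(d,k,m)$,
$$C_\lambda(\omega)\leq (K/\gamma)^{K(1+L\lambda^{1/2m}+L^{\kappa}+\log(1+\lambda))}.$$
\end{theorem}

It is conjectured in \cite[Remark 2.4]{AS} that the term $\log(1+\lambda)$ can be dropped. Upper bounds under density conditions are also known for Schr\"odinger operators with non-analytic confining potentials \cite{DSV2,ZZ,MZ}. On bounded domains, sufficient conditions involving logarithmic capacity or Hausdorff content are given in \cite{GLMO,Xie}. To our knowledge, the sets for which $C_\lambda(\omega)$ has a prescribed growth have not been characterized, even for the harmonic oscillator in dimension one.

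We give such a characterization. What governs $C_\lambda(\omega)$ is the capacity that $\omega$ retains after a subset of exponentially small measure has been removed. This quantity yields matching upper and lower bounds for every measurable set, up to the critical size $\lambda^{s^*}$.

Several ideas are borrowed. The upper bound follows the localization method of Kovrijkine \cite{Kov}, used for Shubin operators in \cite{AS}. Like \cite[Appendix A.5]{Marbach}, we do without good and bad cubes. Our capacity is a quantitative relative of the minimal carrier capacity and of the mass density criteria from the theory of orthogonal polynomials \cite{ST,BL}. The form of Theorem~\ref{main} is inspired by the capacitary radius of Maz'ya and Shubin \cite{MS}. For the lower bounds, we turn plurisubharmonic functions into holomorphic ones as in Demailly's approximation theorem \cite{Dem}. At the critical size we add a dimension count, suggested by the link between capacity and Kolmogorov widths \cite{Niv}.

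Spectral inequalities give null-controllability through the Lebeau--Robbiano method \cite{LR}, and we record the consequences. The results are stated in Section~\ref{results}. Section~\ref{capacity} contains properties of the capacity and examples. The proofs are in Sections~\ref{proofs} and~\ref{control}, and the Appendix collects some classical tools.

\section{Statements of the main results}\label{results}

\subsection{Two-sided spectral estimates}
For $x\in\rr^d$ and $r>0$, we consider the cube and the polydisc
$$Q(x,r)=x+[-r,r]^d,\qquad D(x,r)=\{z\in\cc^d:\ |z-x|_\infty<r\},$$
where $|z|_\infty=\max_j|z_j|$.

\begin{definition}
Let $Q=Q(x,r)$ and $0<\eps<1$. A function $u$ is $\eps$-admissible for $(\omega,Q)$ if it is plurisubharmonic on $D(x,4r)$, if $u\leq0$, and if
$$|\{y\in\omega\cap Q:\ u(y)>-1\}|\leq\eps|Q|.$$
The capacity of $\omega$ in $Q$ with tolerance $\eps$ is
$$\capa_\eps(\omega,Q)=\inf\big\{-\sup_Qu:\ u\text{ is $\eps$-admissible for }(\omega,Q)\big\}\in[0,1].$$
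\end{definition}

This quantity does not involve $H$. It is non-increasing in $\eps$, and invariant under translations and dilations of the pair $(\omega,Q)$.

For $E\subset Q$, let $\capa(E,Q)$ be the same infimum, taken over the non-positive plurisubharmonic functions such that $u\leq-1$ everywhere on $E$. This is the size of the classical relative extremal function of $E$, see \cite{Klimek}. When $d=1$ and $E$ is compact with logarithmic capacity $\ell$, it is comparable to $1/\log(r/\ell)$. With this notation, $\capa_\eps(\omega,Q)$ is the infimum of $\capa((\omega\cap Q)\setminus S,Q)$ over the sets $S$ with $|S|\leq\eps|Q|$.

Let $\theta_0=\theta_0(d)\in(0,1)$ be the constant of Proposition~\ref{lower1} below. For $\lambda\geq1$, we define
\begin{align*}
\mathcal T_\lambda(\omega)&=\Big\{t\geq1:\ \capa_{e^{-t}}\big(\omega,Q(x,t\lambda^{-\frac1{2m}})\big)\geq\theta_0\ \text{ for all }|x|\leq\lambda^{\frac1{2k}}\Big\},\\
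\Gamma_\lambda(\omega)&=\min\big(\inf\mathcal T_\lambda(\omega),\ \lambda^{s^*}\big),
\end{align*}
with $\inf\emptyset=+\infty$. Thus $\Gamma_\lambda(\omega)$ counts the wavelengths over which one has to look, from any point of the classically allowed region, in order to see a definite amount of capacity. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $K=K(d,k,m)\geq1$ such that, for every measurable set $\omega\subset\rr^d$ and every $\lambda\geq K$,
$$K^{-1}\,\Gamma_{\lambda/K}(\omega)\ \leq\ \min\big(1+\log C_\lambda(\omega),\ \lambda^{s^*}\big)\ \leq\ K\,\Gamma_{2\lambda}(\omega).$$
\end{theorem}

No assumption is made on $\omega$, and the constants do not depend on it. For the rates of Theorem~\ref{martin}~$(i)$, the criterion can be written without reference to $\lambda$.

\begin{definition}\label{defcap}
Let $0\leq\delta\leq1$. A measurable set $\omega$ is $\delta$-weakly thick in capacity if there are $R,A,\theta>0$ such that
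\begin{equation}\label{captk}
\capa_{\eps(x)}\big(\omega,Q(x,R\jx^\delta)\big)\geq\theta,\qquad\text{where }\ \eps(x)=\exp\big(-A\jx^{\delta+\frac km}\big),
\end{equation}
for all $x\in\rr^d$.
\end{definition}

\begin{theorem}\label{iff}
Let $0\leq\delta\leq1$ and let $\omega\subset\rr^d$ be measurable. The following assertions are equivalent.
\begin{itemize}
\item[$(i)$] There is $M>0$ such that
$$\forall\lambda>0,\ \forall f\in\E_\lambda,\quad \|f\|_{L^2(\rr^d)}\leq Me^{M\lambda^{\frac\delta{2k}+\frac1{2m}}}\|f\|_{L^2(\omega)}.$$
\item[$(ii)$] The set $\omega$ is $\delta$-weakly thick in capacity.
\end{itemize}
When $\delta=1$, they are also equivalent to:
\begin{itemize}
\item[$(iii)$] For some $A>0$, $\ \liminf_{r\to+\infty}\capa_{\exp(-Ar^\kappa)}\big(\omega,Q(0,r)\big)>0$.
\end{itemize}
\end{theorem}

Weakly thick sets are weakly thick in capacity by Proposition~\ref{basic}, so Theorem~\ref{iff} contains Theorem~\ref{martin}~$(i)$. The case $\delta=1$ lies beyond the truncation in Theorem~\ref{main} and needs a separate argument. It identifies all the sets for which the logarithm in Theorem~\ref{martin}~$(ii)$ can be removed.

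The upper bounds come from the following explicit estimate. Its second part proves the conjecture of Alphonse and Seelmann.

\begin{theorem}\label{upper}
There is a constant $K=K(d,k,m)\geq1$ with the following property. Let $\lambda,L>0$, $0<\eps<1$ and $0<\theta\leq1$. If each $x$ with $|x|<(2\lambda)^{\frac1{2k}}$ is the center of a cube $Q=Q(x,r)$ with $r\leq L$ and $\capa_\eps(\omega,Q)\geq\theta$, then
\begin{equation}\label{upper1}
\log C_\lambda(\omega)\leq\frac12\log\frac1\eps+\frac K\theta\big(1+L\lambda^{\frac1{2m}}+L^\kappa\big).
\end{equation}
In particular, under the assumption of Theorem~\ref{as},
\begin{equation}\label{upper2}
C_\lambda(\omega)\leq(K/\gamma)^{K(1+L\lambda^{1/2m}+L^\kappa)}.
\end{equation}
\end{theorem}

We now compute the exact rate on a family of examples. For $a\geq0$, $b\in\rr$ and integers $j\geq0$, let $h_j=2^{jb-4}$, $\gamma_j=\exp(-2^{ja})$ and $\Sigma_j=\{x\in\rr^d:2^j\leq|x|_\infty<2^{j+1}\}$. We set
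$$\omega_{a,b}=\bigcup_{j\geq0}\big\{x\in\Sigma_j:\ \dist(x_1,h_j\zz)\leq\gamma_jh_j\big\}.$$
This is a comb whose teeth have spacing of order $|x|^b$ and whose density decays like $e^{-c|x|^a}$. Its measure is finite when $a>0$.

\begin{theorem}\label{examples}
Assume that $\delta=\max\big(0,\,a+b,\,a-\frac km\big)\leq1$. There is $M\geq1$ such that, for all large $\lambda$,
$$M^{-1}\lambda^{\frac\delta{2k}+\frac1{2m}}\leq\log C_\lambda(\omega_{a,b})\leq M\lambda^{\frac\delta{2k}+\frac1{2m}}.$$
\end{theorem}

When $b\geq0$, we have $\delta=a+b$, and $\omega_{a,b}$ fills a proportion $\gamma^{\jx^a}$ of each ball $B(x,R\jx^b)$ for suitable $\gamma$ and $R$ (Proposition~\ref{comb}). Hence the exponent $\frac{a+b}{2k}+\frac1{2m}$ obtained for such sets in \cite{AS} is optimal whenever $a+b\leq1$. The case $a=0$ shows the same for Theorem~\ref{martin}~$(i)$.

When $b<0<a$, Theorem~\ref{as} applied to balls of fixed radius gives the exponent $\frac a{2k}+\frac1{2m}$, and the true exponent is strictly smaller. For instance, $\omega_{k/m,-k/m}$ has finite measure and the rate $\lambda^{\frac1{2m}}$ of thick sets. For the harmonic oscillator this rate is $\sqrt\lambda$, whereas Theorem~\ref{as} gives $\lambda$.

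One question is left open. When $\log C_\lambda(\omega)$ is not $O(\lambda^{s^*})$, we do not determine its exact order in the remaining window between $\lambda^{s^*}$ and $\lambda^{s^*}\log\lambda$. The top of this window is reached by bounded sets, see Section~\ref{proofex}.

\subsection{Applications to the null-controllability}
For $s>0$, consider the equation
\begin{equation}\label{pde}
\partial_tf+H^sf=u\,\mathbf 1_\omega,\qquad f|_{t=0}=f_0\in L^2(\rr^d).
\end{equation}
It is null-controllable from $\omega$ in time $T$ if, for every $f_0$, some $u\in L^2((0,T)\times\rr^d)$ brings the mild solution to $f(T)=0$.

\begin{corollary}\label{nullcont}
Let $0\leq\delta\leq1$ and $s>\frac\delta{2k}+\frac1{2m}$. If $\omega$ is $\delta$-weakly thick in capacity, then \eqref{pde} is null-controllable from $\omega$ in every time $T>0$.
\end{corollary}

For example, the harmonic heat equation ($k=m=s=1$) is null-controllable from $\omega_{a,-a}$ for every $0\leq a<2$. The density criteria of \cite{DSV1,AS} require $a<1$.

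\section{Thickness in capacity}\label{capacity}

From now on, $c$ and $C$ denote positive constants depending only on $d$, and $K$ denotes constants depending only on $d$, $k$ and $m$. They may change from line to line. We write $Q_0=Q(0,1)$.

\subsection{Some properties of the capacity}
We start with a Remez type inequality. It is a form of a theorem of Brudnyi \cite{Bru}, and we include the short proof.

\begin{lemma}\label{remez}
There is $c_1=c_1(d)\in(0,1]$ such that, if $u\leq0$ is plurisubharmonic on $D(x,4r)$ and $E\subset Q(x,r)$ satisfies $|E|\geq\gamma|Q(x,r)|$ with $0<\gamma\leq1$, then
$$\sup_{D(x,2r)}u\leq\frac{c_1}{\log(e/\gamma)}\sup_Eu.$$
\end{lemma}

\begin{proof}
We may assume that $Q(x,r)=Q_0$. Fix $y\in Q_0$. Integration in polar coordinates centered at $y$ provides a point $y'\in\partial Q_0$ such that
$$J=\{\sigma\in[0,1]:\ y+\sigma(y'-y)\in E\}$$
is measurable and $|J|\geq\gamma/d$. The function $v(\zeta)=u(y+\zeta(y'-y))$ is subharmonic and non-positive for $|\zeta|<\frac32$. Let $\nu$ be the normalized Lebesgue measure on $J$. In the notation of Lemma~\ref{riesz}, rearrangement gives $U(\nu)\leq\log(8e/|J|)$. That lemma yields
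$$-\sup_Eu\leq\int(-v)\,d\nu\leq C\log(8ed/\gamma)\,(-u(y)).$$
This bounds $\sup_{Q_0}u$ as required.

By the two-constants theorem \cite{Ran}, a non-positive subharmonic function on $\{|\zeta|<4\}$ which is at most $-\eta$ on $[-1,1]$ is at most $-c\eta$ on $\{|\zeta|<2\}$. Applying this in each variable in turn gives $\sup_{D(0,2)}u\leq c^d\sup_{Q_0}u$.
\end{proof}

\begin{proposition}\label{basic}
Let $\omega$ be measurable and let $Q$ be a cube.
\begin{itemize}
\item[$(i)$] If $|\omega\cap Q|\leq\eps|Q|$, then $\capa_\eps(\omega,Q)=0$.
\item[$(ii)$] If $|\omega\cap Q|\geq\gamma|Q|$, then $\capa_{\gamma/2}(\omega,Q)\geq c_1/\log(2e/\gamma)$.
\item[$(iii)$] If $Q'\subset Q$ is a cube with $|Q'|\geq\tau|Q|$, then $\capa_{\tau\eps}(\omega,Q)\geq\frac{c_1}{\log(e/\tau)}\capa_\eps(\omega,Q')$.
\item[$(iv)$] If \eqref{captk} holds for all large $|x|$, then $\omega$ is $\delta$-weakly thick in capacity.
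\end{itemize}
\end{proposition}

\begin{proof}
In case $(i)$, the function $u=0$ is admissible. In case $(ii)$, an admissible function is at most $-1$ on a proportion $\gamma/2$ of $Q$, and Lemma~\ref{remez} applies.

For $(iii)$, note that the polydisc attached to $Q'$ lies in the one attached to $Q$. A $\tau\eps$-admissible function for $(\omega,Q)$ is therefore $\eps$-admissible for $(\omega,Q')$. We then use Lemma~\ref{remez} with $E=Q'$.

For $(iv)$, suppose that \eqref{captk} holds for $|x|\geq\rho$. Fix $x_*$ with $|x_*|=\rho$ and set $R'=2\rho+R\langle x_*\rangle^\delta$. Let $x'=x$ if $|x|\geq\rho$, and $x'=x_*$ otherwise. Then $Q(x',R\langle x'\rangle^\delta)\subset Q(x,R'\jx^\delta)$, and the ratio of the volumes is at least some $\tau\in(0,1]$ independent of $x$. By $(iii)$, condition \eqref{captk} holds everywhere with the constants $R'$, $A\langle x_*\rangle^\kappa+\log(1/\tau)$ and $c_1\theta/\log(e/\tau)$.
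\end{proof}

The next lemma explains why an exponentially small tolerance is the right one. On a cube of size $\rho$, a density as low as $\rho$ already controls the function in a complex neighborhood, with a constant independent of $\rho$.

\begin{lemma}\label{small}
There is $c_2=c_2(d)>0$ with the following property. Let $u\leq0$ be plurisubharmonic on $D(0,4)$, let $y\in Q_0$ and $0<\rho\leq\frac18$. If $|\{u\leq-1\}\cap Q(y,\rho)|\geq\rho\,|Q(y,\rho)|$, then $u\leq-c_2$ on $D(y,2\rho)$.
\end{lemma}

\begin{proof}
For $0<\sigma\leq1$, set $\psi(\sigma)=\sup_{D(y,\sigma)}u\leq0$. Lemma~\ref{remez}, applied to $u-\psi(4\rho)$ on $D(y,4\rho)$, gives
$$1+\psi(4\rho)\leq c_1^{-1}\log(e/\rho)\,\big(\psi(4\rho)-\psi(2\rho)\big).$$
By the three circles theorem, $\psi$ is a convex function of $\log\sigma$. Hence
$$\frac{\psi(4\rho)-\psi(2\rho)}{\log2}\leq\frac{\psi(1)-\psi(4\rho)}{\log(1/4\rho)}\leq\frac{-\psi(4\rho)}{\log(1/4\rho)}.$$
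Since $\log(e/\rho)\leq C\log(1/4\rho)$, we obtain $1+\psi(4\rho)\leq-C\psi(4\rho)$, that is, $\psi(4\rho)\leq-1/(1+C)$.
\end{proof}

\subsection{Some examples}
A first family is obtained by thickening sets that may have measure zero, such as periodic products of Cantor sets of positive logarithmic capacity.

\begin{proposition}
Let $0\leq\delta\leq1$, $R,\theta>0$ and $E\subset\rr^d$. Suppose that $\capa(E\cap Q,Q)\geq\theta$ for all the cubes $Q=Q(x,R\jx^\delta)$. Then $\omega=\bigcup_{y\in E}B\big(y,\exp(-|y|^{\delta+k/m})\big)$ is $\delta$-weakly thick in capacity.
\end{proposition}

\begin{proof}
Let $r=R\jx^\delta$, $Q=Q(x,r)$ and $\rho=\exp(-A\jx^{\delta+k/m})$. If $A$ is large enough, independently of $x$, then $\rho\leq2^{-d-2}$ and $Q(y,\rho r)\subset\omega$ for all $y\in E\cap Q$. At least a proportion $2^{-d}$ of $Q(y,\rho r)$ lies in $Q$.

Let $u$ be $\eps$-admissible for $(\omega,Q)$, with $\eps=2^{-d-1}\rho^d$. Then $u\leq-1$ on a proportion at least $2^{-d-1}\geq\rho$ of $Q(y,\rho r)$. After rescaling, Lemma~\ref{small} gives $u\leq-c_2$ on $E\cap Q$. Therefore $\sup_Qu\leq-c_2\theta$.
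\end{proof}

\begin{proposition}\label{comb}
Assume that $\delta=\max(0,a+b,a-\frac km)\leq1$. Then $\omega_{a,b}$ is $\delta$-weakly thick in capacity. Moreover, for some $R,\gamma>0$, it fills at least a proportion $\gamma^{\jx^a}$ of every ball $B(x,R\jx^{\max(b,0)})$.
\end{proposition}

\begin{proof}
\emph{Step 1: a periodic comb.} Let $0<h\leq1$, $0<\gamma\leq1/e$ and $y_*\in\rr$. Set
$$\Omega=\{y\in[-1,1]:\dist(y,y_*+h\zz)\leq\gamma h\},\qquad\omega'=\Omega\times[-1,1]^{d-1}.$$
The interval $[-1,1]$ contains at least $1/h$ periods, so $|\Omega|\geq2\gamma$ and $|\omega'|\geq\gamma|Q_0|$. We claim that
\begin{equation}\label{combcap}
h\log(1/\gamma)\leq1\quad\Longrightarrow\quad\capa_{\gamma/4}(\omega',Q_0)\geq c.
\end{equation}
Let $\nu$ be the normalized Lebesgue measure on $\Omega$. An interval of length $2\sigma$ has $\nu$-measure at most $\min(\sigma/\gamma,2\sigma+h)$. Splitting the integral at $\sigma=\gamma h$, we get
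$$U(\nu)\leq\int_0^4\min\Big(\frac\sigma\gamma,2\sigma+h\Big)\frac{d\sigma}\sigma\leq h+8+h\log\frac4{\gamma h}\leq12.$$
An admissible function $u$ is at most $-1$ on three quarters of $\omega'$. Thus $\nu(\{u(\cdot,y')\leq-1\})\geq\frac12$ for at least half of the points $y'\in[-1,1]^{d-1}$. For these points, Lemma~\ref{riesz} gives $u(\cdot,y')\leq-c$ on $[-1,1]$. So $u\leq-c$ on half of $Q_0$, and \eqref{combcap} follows from Lemma~\ref{remez}.

\emph{Step 2: a subcube inside one shell.} Let $\max(b,0)\leq\beta\leq1$, $x\in\rr^d$ and $r=2\jx^\beta$. Choose $i$ with $|x_i|=|x|_\infty$. The interval $[|x_i|+\frac r2,|x_i|+r]$ lies in $[1,+\infty)$ and its endpoints have ratio at most $2$. It therefore contains an interval $J$ of length $r/4$ which lies in some $[2^j,2^{j+1}]$, with $1\leq2^j\leq3\jx$.

Let $r'=r/8$. Let $Q'$ be the product of $\pm J$ in the $i$-th coordinate, with the sign of $x_i$, and of the intervals $[x_l-r',x_l+r']$ for $l\neq i$. Then $Q'\subset Q(x,r)$, and $Q'\subset\Sigma_j$ up to a null set. Since $h_j\leq2^{j\beta-4}\leq r'$, rescaling $Q'$ to $Q_0$ turns $\omega_{a,b}\cap Q'$ into the comb of Step 1, with $h=h_j/r'$ and $\gamma=\gamma_j\geq\exp(-3^a\jx^a)$.

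The choice $\beta=\max(b,0)$ proves the second assertion. For $\beta=\delta$, we have
$$h\log(1/\gamma_j)=2^{j(a+b)-4}/r'\leq2^{j\delta-4}/r'\leq1.$$
By \eqref{combcap} and Proposition~\ref{basic}~$(iii)$, $\capa_\eps(\omega_{a,b},Q(x,r))\geq c$ for $\eps\leq8^{-d}\gamma_j/4$. As $a\leq\delta+\frac km$, this proves \eqref{captk}.
\end{proof}

\section{Proofs of the spectral estimates}\label{proofs}

In this section, $\|\cdot\|$ is the norm of $L^2(\rr^d)$, and
$$X=\lambda^{\frac1{2k}},\qquad\Xi=\lambda^{\frac1{2m}}=X^{\kappa-1},\qquad N=\lambda^{s^*}=X\Xi=X^\kappa.$$

\subsection{Bernstein type estimates}
The only spectral input that we quote is the following smoothing estimate. It is \cite[Corollary 2.2 and (2.3)]{Alphonse} for $s=s^*$ and one fixed time.

\begin{theorem}[Alphonse]\label{smoothing}
There are $t_*>0$ and $K\geq1$, depending only on $d,k,m$, such that for all $g\in L^2(\rr^d)$ and $\alpha,\beta\in\nn^d$,
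$$\big\|x^\alpha\partial^\beta e^{-t_*H^{s^*}}g\big\|\leq K^{1+|\alpha|+|\beta|}(\alpha!)^{\frac1\kappa}(\beta!)^{1-\frac1\kappa}\|g\|.$$
\end{theorem}

The Bernstein estimates deduced from it in \cite[Proposition 4.1]{Martin} carry a factor $e^{KN}$. This factor is harmless for derivatives of order at least $N$, and interpolation removes it for lower orders.

\begin{proposition}\label{bernstein}
There is a constant $K_1\geq1$ such that, for all $\lambda>0$, every $f\in\E_\lambda$ extends to an entire function on $\cc^d$ and has the following properties.
\begin{itemize}
\item[$(i)$] For $L>0$, the function $G_L=\sum_{\beta\in\nn^d}\frac{(5L)^{|\beta|}}{\beta!}|\partial^\beta f|$ satisfies
$$\|G_L\|\leq e^{K_1(1+L\Xi+L^\kappa)}\|f\|,$$
and, for each cube $Q=Q(x,r)$ with $r\leq L$,
$$|Q|^{\frac12}\sup_{D(x,4r)}|f|\leq\|G_L\|_{L^2(Q)}.$$
\item[$(ii)$] For $r\geq K_1\max(1,X)$, $\ \|f\|_{L^2(\rr^d\setminus Q(0,r))}\leq K_1e^{-r^\kappa/K_1}\|f\|$.
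\end{itemize}
\end{proposition}

\begin{proof}
Let $\|f\|=1$. We apply Theorem~\ref{smoothing} to $g=e^{t_*H^{s^*}}f$, whose norm is at most $e^{t_*N}$. For every integer $q\geq\max(1,N)$ and every $1\leq i\leq d$, this gives
\begin{equation}\label{high}
\|\partial_i^qf\|\leq(K_0q^{1-\frac1\kappa})^q,\qquad\|x_i^qf\|\leq(K_0q^{\frac1\kappa})^q,
\end{equation}
with $K_0=K_0(d,k,m)\geq1$. Let $p=|\beta|\geq1$ and $q=\max(p,\lceil N\rceil)\leq p+N$. Plancherel's theorem and H\"older's inequality yield
\begin{equation}\label{bern}
\|\partial^\beta f\|\leq\prod_{i=1}^d\|\partial_i^qf\|^{\beta_i/q}\leq(K_0q^{1-\frac1\kappa})^p\leq K_0^p\big(\Xi+p^{1-\frac1\kappa}\big)^p.
\end{equation}
By \eqref{bern} and the Sobolev embedding, $f$ extends to an entire function.

Next, we use $\sum_{|\beta|=p}1/\beta!=d^p/p!$ and $p!\geq(p/e)^p$. With $K=10dK_0$, we find
$$\|G_L\|\leq\sum_{p\geq0}\frac{(KL\Xi)^p}{p!}+\sum_{p\geq1}\Big(\frac{eKL}{p^{1/\kappa}}\Big)^p\leq e^{KL\Xi}+\exp\big((2eKL)^\kappa\big).$$
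For the last sum, we wrote its general term as $2^{-p}(y/p)^{p/\kappa}$ with $y=(2eKL)^\kappa$, and used $(y/p)^p\leq e^y$. Moreover, Taylor's formula gives $|f(z)|\leq G_L(y)$ for all $z\in D(x,4r)$ and $y\in Q(x,r)$. Integrating the square of this inequality over $y$ completes the proof of $(i)$.

For $(ii)$, let $r\geq2eK_0\max(1,X)$ and $q=\lfloor(r/eK_0)^\kappa\rfloor$. Then $q\geq\max(1,N)$, and \eqref{high} gives $\|f\|_{L^2(|x_i|>r)}\leq r^{-q}\|x_i^qf\|\leq e^{-q}$. It remains to sum over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Let $f\in\E_\lambda\setminus\{0\}$, and let $Q=Q(x,r)$ be one of the cubes of the statement. Set
$$S=\sup_{D(x,4r)}|f|,\qquad\eta=(\eps|Q|)^{-\frac12}\|f\|_{L^2(\omega\cap Q)}.$$
We have $|\omega\cap Q|>0$ by Proposition~\ref{basic}~$(i)$, so $\eta>0$ by analyticity. By Chebyshev's inequality, the subset of $\omega\cap Q$ where $|f|>\eta$ has measure at most $\eps|Q|$. If $\eta<S$, the function
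$$u=\frac{\log(|f|/S)}{\log(S/\eta)}$$
is therefore $\eps$-admissible, and $\sup_Qu\leq-\theta$. This means that $\sup_Q|f|\leq\eta^\theta S^{1-\theta}$, an inequality which also holds if $\eta\geq S$. With Proposition~\ref{bernstein}~$(i)$, we obtain
\begin{equation}\label{local}
\|f\|^2_{L^2(Q)}\leq\big(\eps^{-1}\|f\|^2_{L^2(\omega\cap Q)}\big)^\theta\,\big(\|G_L\|^2_{L^2(Q)}\big)^{1-\theta}.
\end{equation}

Since $\||x|^kf\|^2\leq\langle Hf,f\rangle\leq\lambda\|f\|^2$, the ball $\{|x|<(2\lambda)^{1/2k}\}$ carries at least half of $\|f\|^2$. By the Besicovitch covering theorem \cite[Theorem 1.1]{Guz}, this ball is covered by countably many of our cubes, and no point belongs to more than $C$ of them. We sum \eqref{local} over these cubes and use H\"older's inequality:
$$\tfrac12\|f\|^2\leq C\,\eps^{-\theta}\|f\|^{2\theta}_{L^2(\omega)}\|G_L\|^{2(1-\theta)}\leq C\,\eps^{-\theta}e^{2K_1(1+L\Xi+L^\kappa)}\|f\|^{2\theta}_{L^2(\omega)}\|f\|^{2(1-\theta)}.$$
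This proves \eqref{upper1}.

If $\omega$ has relative measure at least $\gamma$ in $B(x,r)$, it has relative measure at least $c\gamma$ in $Q(x,r)$. By Proposition~\ref{basic}~$(ii)$, we may then take $\eps=c\gamma/2$ and $\theta=c_1/\log(2e/c\gamma)$, which gives \eqref{upper2}. \qed

\subsection{Lower bounds}
We first convert a lack of capacity into a holomorphic function which is small on the set. The degree of smallness has to match the tolerance, and this is where Lemma~\ref{small} is used.

\begin{lemma}\label{peak}
There is $C_0=C_0(d)\geq1$ with the following property. Let $t\geq3$, $\theta>0$, and let $\omega'$ be a measurable set with $\capa_{e^{-t}}(\omega',Q_0)<\theta$. Then there are $x_0\in Q(0,\frac12)$ and a holomorphic function $F$ on $D(0,3)$ such that
$$|F|\leq1,\qquad|F(x_0)|\geq C_0^{-1}e^{-C_0\theta t},\qquad\|F\|_{L^2(\omega'\cap Q_0)}\leq C_0e^{-t/2}.$$
\end{lemma}

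\begin{proof}
Let $u$ be $e^{-t}$-admissible, with $\sup_{Q_0}u>-\theta$. Lemma~\ref{remez} with $E=Q(0,\frac12)$ provides $x_0\in Q(0,\frac12)$ such that $u(x_0)\geq-C\theta$.

Let $\rho=1/\lceil e^t\rceil$, so that $e^{-t}/2\leq\rho\leq e^{-t}\leq\frac18$. Split $Q_0$ into $\rho^{-d}$ cubes $Q(y,\rho)$. Call such a cube heavy if $\{u\leq-1\}$ fills at least a proportion $\rho$ of it, and let $W$ be the union of the heavy cubes. A point of $(\omega'\cap Q_0)\setminus W$ either satisfies $u>-1$, or lies in the part of a non-heavy cube where $u\leq-1$. Therefore
\begin{equation}\label{light}
|(\omega'\cap Q_0)\setminus W|\leq(e^{-t}+\rho)|Q_0|\leq Ce^{-t}.
\end{equation}
By Lemma~\ref{small}, $u\leq-c_2$ on $D(x,\rho)$ for every $x\in W$.

We apply Theorem~\ref{ot} on $D(0,4)$ to the weight $\varphi=(d+1)tu/c_2$. It gives a holomorphic function $F_0$ with
$$F_0(x_0)=e^{\varphi(x_0)}\geq e^{-C\theta t},\qquad\int_{D(0,4)}|F_0|^2e^{-2\varphi}\leq C.$$
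Since $\varphi\leq0$, the mean value inequality gives $|F_0|\leq C$ on $D(0,3)$. For $x\in W$, it gives
$$|F_0(x)|^2\leq(\pi\rho^2)^{-d}\int_{D(x,\rho)}|F_0|^2\leq Ce^{2dt}e^{-2(d+1)t}=Ce^{-2t}.$$
Together with \eqref{light}, this shows that $\|F_0\|^2_{L^2(\omega'\cap Q_0)}\leq Ce^{-t}$. We take $F=F_0/C$.
\end{proof}

To pass from holomorphic functions to $\E_\lambda$, we use Hermite functions. For $y_0\in\rr^d$, $\sigma>0$ and $l\in\nn$, let
$$\mathcal H_l(y_0,\sigma)=\big\{P(y)e^{-|y-y_0|^2/2\sigma^2}:\ P\text{ is a polynomial of total degree at most }l\big\}.$$

\begin{lemma}\label{hermite}
Let $p=2\max(k,m)$. If $g\in\mathcal H_l(y_0,\sigma)$, then $Hg\in\mathcal H_{l+p}(y_0,\sigma)$ and
\begin{equation}\label{Hg}
\|Hg\|\leq K\Big[\big(\sqrt{l+1}/\sigma\big)^{2m}+\big(|y_0|+\sigma\sqrt{l+1}\big)^{2k}\Big]\|g\|.
\end{equation}
Moreover, $\dim\E_\lambda\geq N^d/K$ for $\lambda\geq K$.
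\end{lemma}

\begin{proof}
The operators $\sigma\partial_i$ and $(y-y_0)_i/\sigma$ are the difference and the sum of an annihilation and a creation operator, divided by $\sqrt2$. So they map $\mathcal H_l$ into $\mathcal H_{l+1}$ with norm at most $\sqrt{2(l+1)}$. Now $H$ is a sum of $d^m$ products of $2m$ derivatives and of $d^k$ products of $2k$ coordinates. This proves \eqref{Hg}.

Take $y_0=0$, $\sigma^2=X/\Xi$ and $l+1=\lfloor\eta N\rfloor$, where $\eta=\eta(d,k,m)>0$ is small and $\lambda$ is large. Then \eqref{Hg} gives $\|Hg\|\leq\lambda\|g\|$ on $\mathcal H_l$. Thus $\Pi_\lambda$ is injective on $\mathcal H_l$, whose dimension is at least $(l+1)^d/d!$.
\end{proof}

The first lower bound detects a cube of small capacity inside the classically allowed region.

\begin{proposition}\label{lower1}
There are $\theta_0=\theta_0(d)\in(0,1)$ and $K_2=K_2(d,k,m)\geq1$ such that, if
$$|x|+r\leq X/K_2,\qquad0<t\leq r\Xi/K_2,\qquad\capa_{e^{-t}}\big(\omega,Q(x,r)\big)<\theta_0,$$
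then $\log C_\lambda(\omega)\geq t/4-K_2$.
\end{proposition}

\begin{proof}
Set $\theta_0=1/(4(d+2)C_0)$. Since $C_\lambda(\omega)\geq1$, we may assume that $t$ exceeds a large constant depending on $d$. Let $F$ and $x_0$ be given by Lemma~\ref{peak} for $\omega'=(\omega-x)/r$ and $\theta=\theta_0$. The number $\alpha=|F(x_0)|$ satisfies $ce^{-t/4}\leq\alpha^{d+2}\leq\alpha\leq1$.

\emph{Step 1: a Hermite function which is small on $\omega'$.} Let $n=\lceil t\rceil$, let $P$ be the Taylor polynomial of $F$ at $0$ of total degree $n$, and set
$$g(y)=P(y)e^{-5n|y-x_0|^2}.$$
By Cauchy's estimates, the homogeneous part of degree $j$ of $F$ is bounded by $(|z|_\infty/3)^j$. Hence $|F-P|\leq3^{-n}\leq e^{-t}$ on $Q_0$, and $\|g\|_{L^2(\omega'\cap Q_0)}\leq Ce^{-t/2}$.

If $y\in\rr^d\setminus Q_0$, then $\xi=|y-x_0|\geq\frac12$ and $|y|_\infty/3\leq2\xi/3\leq e^{\xi^2}$. So $|P(y)|\leq(n+1)e^{n\xi^2}$, and
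$$|g(y)|^2\leq(n+1)^2e^{-8n\xi^2}\leq(n+1)^2e^{-3n/2}e^{-2\xi^2}.$$
Altogether, $\|g\|_{L^2(\omega')}\leq Ce^{-t/2}$.

On the other hand, $|\nabla F|\leq C$ on $Q_0$. On the ball $B(x_0,c\alpha/\sqrt n)$ we thus have $|P|\geq\alpha/2-e^{-t}\geq\alpha/4$ and $|g|\geq\alpha/8$. It follows that $\|g\|^2\geq c\,\alpha^{d+2}n^{-d/2}\geq ce^{-t/2}$. The function $\tilde g(y)=g((y-x)/r)$ therefore satisfies
\begin{equation}\label{gsmall}
\|\tilde g\|_{L^2(\omega)}\leq Ce^{-t/4}\|\tilde g\|.
\end{equation}

\emph{Step 2: projection onto $\E_\lambda$.} We have $\tilde g\in\mathcal H_n(x+rx_0,r/\sqrt{10n})$. We apply \eqref{Hg} $n$ times, with indices $l$ such that $l+1\leq(p+1)n$. As $n\leq2t$, we get $\|H^n\tilde g\|\leq\Lambda^n\|\tilde g\|$, where
$$\Lambda=K\big[(t/r)^{2m}+(|x|+r)^{2k}\big]\leq2K\lambda/K_2^2.$$
If $K_2$ is large, then $\Lambda\leq\lambda/e$, and $f=\Pi_\lambda\tilde g$ satisfies
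$$\|\tilde g-f\|\leq\lambda^{-n}\|H^n\tilde g\|\leq e^{-n}\|\tilde g\|.$$
By \eqref{gsmall}, $\|f\|_{L^2(\omega)}\leq Ce^{-t/4}\|\tilde g\|$, while $\|f\|\geq\frac12\|\tilde g\|$. This ends the proof.
\end{proof}

Proposition~\ref{lower1} only allows $t\leq N$. To go further, we replace the approximation argument by a count of dimensions.

\begin{proposition}\label{lower2}
There is $K_3=K_3(d,k,m)\geq1$ such that, if $\lambda\geq K_3$, $r\geq K_3X$, $t=K_3r^\kappa$ and
\begin{equation}\label{hyp2}
\capa_{e^{-t}}\big(\omega,Q(0,r)\big)+\frac1t\leq\frac1{K_3}\Big(\frac Nt\Big)^d,
\end{equation}
then $\log C_\lambda(\omega)\geq r^\kappa/K_3-K_3$.
\end{proposition}

\begin{proof}
Let $\theta$ be the left-hand side of \eqref{hyp2}. Let $F$ and $x_0$ be given by Lemma~\ref{peak} for $\omega'=\omega/r$. Since $\theta t\geq1$, we have $|F(x_0)|\geq e^{-C\theta t}$.

\emph{Step 1: most polynomials are nearly divisible by $F$.} We work in the Hardy space of the polydisc $D(x_0,\frac52)\subset D(0,3)$, with norm $\|\cdot\|_*$. The monomials $w^\alpha$, where $w=\frac25(z-x_0)$, form an orthonormal basis, and $\|\cdot\|_*$ is at most the supremum norm. On $Q_0$ we have $|w|_\infty\leq\frac35$. So, by the Cauchy--Schwarz inequality, a function $h$ which vanishes to order $j\geq0$ at $x_0$ satisfies
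\begin{equation}\label{hardy}
\sup_{Q_0}|h|\leq C(2/3)^j\|h\|_*.
\end{equation}

Let $n=\lceil2t\rceil$. Let $\mathcal P$ be the space of polynomials of total degree less than $n$, and let $\pi$ be the orthogonal projection onto $\mathcal P$. The operator $T:q\mapsto\pi(Fq)$ on $\mathcal P$ has norm at most $1$. It is triangular when the monomials are ordered by degree, and its diagonal entries equal $F(x_0)$. Its singular values are thus at most $1$, and their product is at least $e^{-C\theta t\dim\mathcal P}$. Consequently, the number of singular values below $e^{-t/4}$ is at most
$$4C\theta\dim\mathcal P\leq C'\theta t^d\leq C'N^d/K_3,\qquad C'=C'(d).$$
If $K_3$ is large, this is less than $\dim\E_\lambda$ by Lemma~\ref{hermite}. Hence there is a subspace $\mathcal W\subset\mathcal P$, of codimension less than $\dim\E_\lambda$, such that each $P\in\mathcal W$ can be written $P=Tq$ with $\|q\|_*\leq e^{t/4}\|P\|_*$.

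\emph{Step 2: choice of the function.} By the bound on the codimension, there is $f\in\E_\lambda$ with $\|f\|=1$ such that $\tilde f(z)=r^{d/2}f(rz)$ satisfies $\pi\tilde f\in\mathcal W$. Write $\pi\tilde f=\pi(Fq)$ with $\|q\|_*\leq e^{t/4}\|\tilde f\|_*$. The function $\tilde f-Fq$ vanishes to order $n$ at $x_0$ and has norm at most $2e^{t/4}\|\tilde f\|_*$. Note that $(2/3)^n\leq e^{-t/2}$. Applying \eqref{hardy} to $\tilde f-Fq$ and to $q$, we find
$$\|\tilde f\|_{L^2(\omega'\cap Q_0)}\leq C\sup_{Q_0}|\tilde f-Fq|+\|F\|_{L^2(\omega'\cap Q_0)}\sup_{Q_0}|q|\leq Ce^{-t/4}\|\tilde f\|_*.$$
Since $r\geq X\geq1$, we have $r\Xi\leq r^\kappa$, and Proposition~\ref{bernstein}~$(i)$ gives $\|\tilde f\|_*\leq e^{3K_1r^\kappa}$. For $K_3\geq4(3K_1+1)$, it follows that $\|f\|_{L^2(\omega\cap Q(0,r))}\leq Ce^{-r^\kappa}$. Outside $Q(0,r)$ we use Proposition~\ref{bernstein}~$(ii)$. We conclude that $\|f\|_{L^2(\omega)}\leq(C+K_1)e^{-r^\kappa/K_1}$.
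\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The upper bound is clear if $\Gamma_{2\lambda}(\omega)=(2\lambda)^{s^*}$. Otherwise, there is $t\in\mathcal T_{2\lambda}(\omega)$ with $t\leq2\Gamma_{2\lambda}(\omega)$ and $t\leq(2\lambda)^{s^*}$. We apply Theorem~\ref{upper} with $\eps=e^{-t}$, $\theta=\theta_0$ and $L=t(2\lambda)^{-1/2m}$. We have $L\Xi\leq t$. Since $L\leq(2\lambda)^{1/2k}$, we also have $L^\kappa\leq L(2\lambda)^{1/2m}=t$. Therefore $1+\log C_\lambda(\omega)\leq Kt$.

For the lower bound, let $K\geq(2K_2)^{2\max(k,m)}$, $\lambda\geq K$, $\mu=\lambda/K$ and $t=\frac12\Gamma_\mu(\omega)$. As $\Gamma_\mu(\omega)\leq\lambda^{s^*}$, it suffices to prove that
\begin{equation}\label{goal}
t\leq4K_2\big(1+\log C_\lambda(\omega)\big).
\end{equation}
This is obvious if $t<1$. If $t\geq1$, then $t\notin\mathcal T_\mu(\omega)$. So there is $x$ with $|x|\leq\mu^{1/2k}$ such that $\capa_{e^{-t}}(\omega,Q(x,r))<\theta_0$, where $r=t\mu^{-1/2m}\leq\mu^{1/2k}$. By the choice of $K$,
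$$|x|+r\leq2\mu^{\frac1{2k}}\leq X/K_2,\qquad t=r\mu^{\frac1{2m}}\leq r\Xi/K_2.$$
Proposition~\ref{lower1} now gives \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{iff}}
Since $C_\lambda(\omega)$ is non-decreasing in $\lambda$, assertion $(i)$ is equivalent to the existence of $M$ such that
\begin{equation}\label{rate}
\forall\lambda\geq1,\quad\log C_\lambda(\omega)\leq MX^\delta\Xi=MX^{\delta+\frac km}.
\end{equation}

\subsubsection{Sufficiency}
Assume $(ii)$, and let $\lambda\geq1$. If $|x|<(2\lambda)^{1/2k}$, then $\jx\leq2X$. Theorem~\ref{upper} thus applies with $L=2RX^\delta$ and $\eps=\exp(-2^\kappa AX^\delta\Xi)$. Since $\delta\leq1$, we have $L^\kappa\leq(2R)^\kappa X^\delta\Xi$, and \eqref{rate} follows.

\subsubsection{Necessity when $0\leq\delta<1$}
Assume \eqref{rate}, and set $R=4K_2(K_2+1+M(2K_2)^\kappa)$. Given $x\in\rr^d$, define $\lambda$ by $X=2K_2\jx$, and let
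$$r=R\jx^\delta,\qquad t=R\jx^{\delta+\frac km}/K_2.$$
Then $t\leq r\Xi/K_2$. Since $\delta<1$, we also have $|x|+r\leq2\jx=X/K_2$ for large $|x|$. For such $x$, the inequality $\capa_{e^{-t}}(\omega,Q(x,r))<\theta_0$ would imply, by Proposition~\ref{lower1} and \eqref{rate}, that
$$\frac R{4K_2}\jx^{\delta+\frac km}-K_2\leq M(2K_2)^\kappa\jx^{\delta+\frac km}.$$
This contradicts the choice of $R$. So \eqref{captk} holds for large $|x|$, with $A=R/K_2$ and $\theta=\theta_0$. Proposition~\ref{basic}~$(iv)$ gives $(ii)$.

\subsubsection{Necessity when $\delta=1$}
Assume \eqref{rate}, which now reads $\log C_\lambda(\omega)\leq MN$. Fix $\eta\geq K_3$ such that $\eta^\kappa\geq K_3(M+1)$. For large $r$, define $\lambda$ by $X=r/\eta$, and let $t=K_3r^\kappa=K_3\eta^\kappa N$. Then
$$r^\kappa/K_3-K_3\geq(M+1)N-K_3>MN.$$
So the conclusion of Proposition~\ref{lower2} is false, and \eqref{hyp2} must fail:
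$$\capa_{e^{-t}}\big(\omega,Q(0,r)\big)>K_3^{-1}(K_3\eta^\kappa)^{-d}-\frac1t.$$
This proves $(iii)$, with $A=K_3$.

Finally, assume $(iii)$. Proposition~\ref{basic}~$(iii)$, applied to $Q(0,\jx)\subset Q(x,2\jx)$, shows that \eqref{captk} holds for large $|x|$, with $R=2$ and with $A+d$ in place of $A$. Proposition~\ref{basic}~$(iv)$ gives $(ii)$. \qed

\subsection{Proof of Theorem~\ref{examples}}\label{proofex}
The upper bound follows from Proposition~\ref{comb} and Theorem~\ref{iff}. For the lower bound, write $\omega=\omega_{a,b}$ and note that
$$X^\delta\Xi=\max\big(\Xi,\ X^a,\ X^{a+b}\Xi\big).$$
We obtain each of these three terms from Proposition~\ref{lower1}, up to multiplicative and additive constants independent of $\lambda$.

Let $\lambda$ be large, and let $j$ be the largest integer with $2^{j+1}\leq X/K_2$, so that $2^j$ is comparable to $X$. Choose $x=(x_1,0,\dots,0)$ with $x_1\in h_j(\zz+\frac12)$ and $|x_1-3\cdot2^{j-1}|\leq h_j$. Since $b\leq1$, we have $h_j\leq2^{j-4}$. For all $r\leq2^{j-2}$, it follows that $Q(x,r)\subset\Sigma_j$ and $|x|+r\leq X/K_2$.

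\emph{The central hole.} The set $\omega\cap Q_0$ is negligible. We use the cube $Q_0$ and $t=\Xi/K_2$.

\emph{The density.} Take $r=2^{j-2}\geq h_j$. Then $|\omega\cap Q(x,r)|\leq3\gamma_j|Q(x,r)|$. By Proposition~\ref{basic}~$(i)$, the capacity vanishes for $t=\min(2^{ja}-2,\,r\Xi/K_2)$, provided that this number is positive (otherwise there is nothing to prove). This yields the term $X^a$, because $r\Xi$ is comparable to $N\geq X^a$.

\emph{The spacing.} There is an absolute constant $c_0>0$ such that $\sin(\pi\gamma)\leq\gamma^{c_0}$ for $0<\gamma\leq1/e$. Fix $0<\tau<\min(1,c_0\theta_0/4\pi)$ and take $r=\tau h_j2^{ja}$. As $a+b\leq1$, we have $r\leq2^{j-2}$. The function
$$u(z)=\frac{\log|\sin(\pi z_1/h_j)|-4\pi r/h_j}{c_02^{ja}}$$
is plurisubharmonic. It is non-positive on $D(x,4r)$, because $|\sin\zeta|\leq e^{|\operatorname{Im}\zeta|}$, and it is at most $-1$ on $\omega\cap Q(x,r)$. Moreover, $u(x)=-4\pi\tau/c_0>-\theta_0$. So the capacity is less than $\theta_0$ for every tolerance. We take $t=r\Xi/K_2$, which is comparable to $X^{a+b}\Xi$. \qed

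\medskip
We end with the case of a bounded set $\omega\subset Q(0,R)$. The argument is the classical one based on the order of vanishing (compare \cite{JL}), and we claim no novelty for it. By Lemma~\ref{hermite}, for large $\lambda$ there is $f\in\E_\lambda$ with $\|f\|=1$ which vanishes at $0$ to order $n\geq N/K$. Proposition~\ref{bernstein}~$(i)$ gives $|f|\leq e^{3K_1N}$ on $D(0,X)$. By the Schwarz lemma, $|f|\leq e^{3K_1N}(R/X)^n$ on $Q(0,R)$. Hence $\log C_\lambda(\omega)\geq K^{-1}\lambda^{s^*}\log\lambda$ for large $\lambda$, and Theorem~\ref{martin}~$(ii)$ is sharp for these sets.

\section{Proof of the null-controllability result}\label{control}

Let $\omega$ and $s$ be as in Corollary~\ref{nullcont}, and set $\eta=\frac\delta{2k}+\frac1{2m}<s$. By Theorem~\ref{iff} and the spectral theorem, for all $g\in L^2(\rr^d)$, $\lambda\geq1$ and $t>0$,
$$\|\Pi_\lambda g\|\leq Me^{M\lambda^\eta}\|\Pi_\lambda g\|_{L^2(\omega)},\qquad\|(1-\Pi_\lambda)e^{-tH^s}g\|\leq e^{-t\lambda^s}\|g\|.$$
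Theorem~\ref{lr} thus applies to $P=H^s$ and gives an observability estimate in every time $T>0$. As $H^s$ is self-adjoint, this estimate is equivalent to the null-controllability of \eqref{pde}, see \cite[Theorem 2.44]{Coron}. \qed

\section{Appendix}

\subsection{Two tools from potential theory}
For a probability measure $\nu$ on $[-1,1]$, set
$$U(\nu)=\sup_{\zeta\in\cc,\ |\zeta|\leq2}\int\log\frac4{|\sigma-\zeta|}\,d\nu(\sigma)\ \geq\ \log\frac43.$$

\begin{lemma}\label{riesz}
There is an absolute constant $C$ such that, for every subharmonic function $v\leq0$ on $\{|\zeta|<\frac32\}$ and every $y\in[-1,1]$,
$$\int(-v)\,d\nu\leq C\,U(\nu)\,(-v(y)).$$
\end{lemma}

\begin{proof}
We may assume that $v(y)>-\infty$. By the Riesz decomposition \cite[Section 4.5]{Ran}, $-v=h+\int\mathcal G(\cdot,\zeta)\,d\mu(\zeta)$, where $h\geq0$ is harmonic, $\mu$ is a positive measure and $\mathcal G$ is the Green function of the disc. It suffices to prove the inequality with $h$, and with each $\mathcal G(\cdot,\zeta)$, in place of $-v$.

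For $h$, and for $\mathcal G(\cdot,\zeta)$ with $|\zeta|\geq\frac54$, it follows from Harnack's inequality on the disc of radius $\frac54$. For $|\zeta|<\frac54$, we have $\mathcal G(y,\zeta)\geq c$ and $\mathcal G(\sigma,\zeta)\leq\log(4/|\sigma-\zeta|)$ for $\sigma\in[-1,1]$, and the inequality follows from the definition of $U(\nu)$.
\end{proof}

The second tool is the Ohsawa--Takegoshi theorem for extension from a point. We state it in the form used in the proof of \cite[Proposition 3.1]{Dem}.

\begin{theorem}[Ohsawa and Takegoshi \cite{OT}]\label{ot}
Let $\Omega\subset\cc^d$ be a bounded pseudoconvex domain. There is a constant $C$, depending only on $d$ and on the diameter of $\Omega$, with the following property. If $\varphi$ is plurisubharmonic on $\Omega$, $z_0\in\Omega$ and $\varphi(z_0)>-\infty$, then some holomorphic function $F$ on $\Omega$ satisfies $F(z_0)=e^{\varphi(z_0)}$ and $\int_\Omega|F|^2e^{-2\varphi}\leq C$.
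\end{theorem}

\subsection{The Lebeau--Robbiano method}
We use the following special case of a result of Beauchard, Egidi and Pravda-Starov \cite{BEP}, which is also recalled in \cite[Theorem 3.2]{Alphonse}.

\begin{theorem}\label{lr}
Let $(e^{-tP})_{t\geq0}$ be a strongly continuous contraction semigroup on $L^2(\rr^d)$, let $(\pi_n)_{n\geq1}$ be orthogonal projections, and let $0<\eta<s$ and $M>0$. Assume that, for all $g\in L^2(\rr^d)$, $n\geq1$ and $t>0$,
$$\|\pi_ng\|\leq Me^{Mn^\eta}\|\pi_ng\|_{L^2(\omega)},\qquad\|(1-\pi_n)e^{-tP}g\|\leq e^{-tn^s}\|g\|.$$
Then there is $M'>1$ such that, for all $T>0$ and $g\in L^2(\rr^d)$,
$$\|e^{-TP}g\|^2\leq M'\exp\big(M'T^{-\frac\eta{s-\eta}}\big)\int_0^T\|e^{-tP}g\|^2_{L^2(\omega)}\,dt.$$
\end{theorem}

\end{document}
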